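# Otter's threshold for correlation detection in trees: an elementary proof

Claude

*Autonomous unpublished manuscript*

In this paper, we give a short proof of the result in which Ganassali's thesis [Gan22] culminates. Let $\alpha$ be Otter's constant. One-sided detection of correlation between two Poisson Galton–Watson trees is impossible when the correlation $s$ is at most $\sqrt\alpha$. It is feasible at large mean degree when $s>\sqrt\alpha$.

The proof rests on two observations. First, percolation on a finite regular tree has an explicit orthonormal basis, which is complete by a dimension count. Second, splitting the children of each root by coin flips squares the false-alarm probability at every level. No Gaussian limit is needed, and the required degree is explicit.

## 1. Introduction

### 1.1. Models of random trees, hypothesis testing

Fix $\lambda>0$ and $s\in[0,1]$. Let $\mathcal X_d$ be the set of finite unlabeled rooted trees of depth at most $d$. We write $|t|$ for the number of *edges* of $t$. Let $\mu_d$ be the law on $\mathcal X_d$ of a $\mathrm{Poi}(\lambda)$ Galton–Watson tree cut at depth $d$.

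The *independent model* is $Q_d=\mu_d\otimes\mu_d$. In the *correlated model*, two trees $T,T'$ grow from a common root as follows, all offspring numbers being independent.

- A common vertex has $\mathrm{Poi}(\lambda s)$ common children. It also has $\mathrm{Poi}(\lambda(1-s))$ private children in each of the two trees.
- A private vertex has $\mathrm{Poi}(\lambda)$ private children in its own tree.

Let $P_d$ be the law of $(T,T')$ cut at depth $d$, with labels and types forgotten. Both of its marginals are $\mu_d$. We write $\mathbb E_P,\mathbb E_Q$ for the two expectations, and set
$$L_d=\frac{P_d}{Q_d},\qquad \mathrm{KL}_d=\mathbb E_P[\log L_d].$$
A *one-sided test* is a sequence of events $A_d\subset\mathcal X_d^2$ with $Q_d(A_d)\to0$ and $\liminf P_d(A_d)>0$.

Let $a_k$ be the number of unlabeled rooted trees with $k$ edges, and let $\Phi(x)=\sum_{k\ge0}a_kx^k$. Otter's theorem [Ott48] states that, for some $c>0$,
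$$a_k\sim c\,k^{-3/2}\alpha^{-k},\qquad \alpha=0.3383\ldots$$
Hence $\Phi(\alpha)<\infty$, while $a_ks^{2k}\to\infty$ for $s>\sqrt\alpha$. Apart from textbook probability, we use no other external result.

### 1.2. Main results

The two statements below contain the negative and positive results of [Gan22, Chapter 7], published in [GMS24].

**Theorem 1 (Negative result).** *For all $\lambda,s,d$, one has $\mathbb E_Q[L_d^2]\le\Phi(s^2)$. If $s\le\sqrt\alpha$, then for every $\lambda>0$ one has $\sup_d\mathrm{KL}_d<\infty$, and no one-sided test exists.*

**Theorem 2 (Positive result).** *Let $s>\sqrt\alpha$. Choose $k$ such that $a_ks^{2k}\ge2^{18}$, and set*
$$\lambda(s)=2^{10}(512k)^{2k},\qquad \theta_d=2^{2^{d-k-1}}.$$
*For all $\lambda\ge\lambda(s)$ and $d>k$,*
$$Q_d(L_d>\theta_d)\le1/\theta_d,\qquad P_d(L_d>\theta_d)\ge1/3.$$
*Moreover, $\mathrm{KL}_d\to\infty$. In particular the likelihood-ratio test, which is optimal by the Neyman–Pearson lemma, is one-sided.*

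We have not optimized the constants. To make the consequence for graphs self-contained, Section 4 also proves the two main theorems of [Gan22, Chapter 6], which link this problem to sparse graph alignment. The results of Chapters 2–5 of the thesis are neither used nor reproved.

#### Related work

The threshold was conjectured in [PSSZ21] and proved by Ganassali, Massoulié and Semerjian [Gan22, GMS24]. The extension to asymmetric models [MM25] and the survey [Mas25] follow the same route, which is the simplest one we know of. It has three stages, each of which we replace.

| Stage | In [Gan22, GMS24] | Here |
|---|---|---|
| Diagonalization | Induction on depth, with power series and Fourier inversion in infinitely many variables | An explicit product and a dimension count |
| A good test at one depth | Limits of mixed moments of all orders, an infinite-dimensional central limit theorem, semicontinuity of KL, and extraction of an event | One crude count and a truncation |
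| Passing to the next depth | Second and fourth moments of a bilinear statistic | Its second moment and coin flips |

We keep the three-stage plan of these authors, as well as their bilinear statistic.

Summing a product basis over the copies of a tree, and bounding moments by counting doubly covered edges, are ideas from the signed tree counts of Mao, Wu, Xu and Yu for graphs [MWXY24, MWXY23]. Their products center every edge. Ours center only the terminal edges, which makes them functions of the observed tree and a complete basis. Tree tests at growing degree are studied in [CWY26a, CWY26b].

#### Organization of the paper

Section 2 constructs the basis and proves Theorem 1. Section 3 proves Theorem 2. Section 4, which is independent of both, treats graph alignment.

## 2. The impossible phase

### 2.1. A finite model

Fix $d$ and an integer $m\ge2\lambda$, and set $p=\lambda/m$. Let $U$ be the complete $m$-ary tree of depth $d$. A *subtree* of $U$ always contains the root, and is identified with its edge set, possibly empty. Its *shape* is its class in $\mathcal X_d$.

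Give the edges of $U$ independent pairs $(x_e,x'_e)$ of Bernoulli$(p)$ variables with $\mathbb E[x_ex'_e]=ps$. Let $C$ and $C'$ be the clusters of the root in $x$ and $x'$, and let $T,T'$ be their shapes. Write $P^m$ for the law of $(T,T')$, and $Q^m$ for the product of its marginals.

This is the branching process of Section 1.1, with multinomial and binomial offspring laws in place of the Poisson ones. These laws converge as $m\to\infty$, hence so does the probability of each finite typed tree. By Scheffé's lemma,
$$P^m\to P_d\quad\text{and}\quad Q^m\to Q_d\quad\text{in total variation.}\tag{1}$$

### 2.2. An orthonormal basis

For a subtree $S$, let $\partial S$ be its set of *terminal* edges, those with no edge of $S$ below them. Define
$$\chi_S(x)=\prod_{e\in S\setminus\partial S}\frac{x_e}{\sqrt p}\ \prod_{e\in\partial S}\frac{x_e-p}{\sqrt{p(1-p)}}.$$
This is a function of $C$ alone. Indeed, it vanishes unless the subtree $S\setminus\partial S$ lies in $C$. In that case an edge $e\in\partial S$ has $x_e=1$ exactly when $e\in C$.

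**Lemma 2.1.** *Let $S_1,\dots,S_j$ be subtrees, and let each $x^{(i)}$ be $x$ or $x'$. If some edge lies in exactly one of the $S_i$, then $\mathbb E\prod_i\chi_{S_i}(x^{(i)})=0$.*

*Proof.* Say $e$ lies only in $S_1$. Descend from $e$ within $S_1$ to a terminal edge $e^*$, possibly $e$ itself. Every subtree containing $e^*$ contains $e$, so $e^*$ also lies only in $S_1$. The centered factor $x^{(1)}_{e^*}-p$ is therefore independent of all the other factors. ∎

Let $\beta$ be a shape that occurs in $U$, with $N_\beta$ copies and $\ell$ terminal edges. Put
$$f_\beta=\frac1{\sqrt{N_\beta}}\sum_{S\text{ of shape }\beta}\chi_S,\qquad w_\beta=s^{|\beta|-\ell}\Big(\frac{s-p}{1-p}\Big)^{\ell}.$$

**Proposition 2.2.** *The $f_\beta$ form an orthonormal basis of the functions of $T$, and*
$$\mathbb E_{P^m}[f_\beta(T)f_\gamma(T')]=w_\beta\mathbf 1_{\beta=\gamma}.\tag{2}$$

*Proof.* Use Lemma 2.1 when $S\ne S'$, and independence of the edges when $S=S'$. For $S$ of shape $\beta$, this gives
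$$\mathbb E[\chi_S(x)\chi_{S'}(x)]=\mathbf 1_{S=S'},\qquad \mathbb E[\chi_S(x)\chi_{S'}(x')]=w_\beta\mathbf 1_{S=S'}.$$
Summing over copies proves (2) and the orthonormality of the $f_\beta$.

There is one $\chi_S$ for each possible value of $C$, so the $\chi_S$ form a basis of the functions of $C$. The automorphisms of $U$ permute this basis, and two subtrees lie in the same orbit exactly when they have the same shape. Thus a function of $C$ depends only on $T$ if and only if its coefficient on $\chi_S$ depends only on the shape of $S$. These functions are precisely the linear combinations of the $f_\beta$. ∎

### 2.3. Proof of Theorem 1

If $s=0$, then $L_d=1$. Otherwise take $m$ large enough that $p\le s$, so that $0\le w_\beta\le s^{|\beta|}$.

The products $f_\beta(t)f_\gamma(t')$ form an orthonormal basis of $L^2(Q^m)$. The coefficients of $P^m/Q^m$ in this basis are given by (2). By Parseval's identity,
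$$\sum_{t,t'}\frac{P^m(t,t')^2}{Q^m(t,t')}=\sum_\beta w_\beta^2\le\Phi(s^2).$$
By (1) and Fatou's lemma, $\mathbb E_Q[L_d^2]\le\Phi(s^2)$.

Now let $s\le\sqrt\alpha$. Jensen's inequality gives
$$\mathrm{KL}_d\le\log\mathbb E_P[L_d]=\log\mathbb E_Q[L_d^2]\le\log\Phi(\alpha).$$
The Cauchy–Schwarz inequality gives $P_d(A)^2\le\Phi(\alpha)Q_d(A)$ for every event $A$, which rules out one-sided tests. ∎

## 3. The high-degree regime

Let $s$ and $k$ be as in Theorem 2, and note that $s>1/2$. A *$B$-score at depth $d$* is a function $h:\mathcal X_d^2\to[0,B]$ with $\mathbb E_P[h]=1$. Its *noise* is $\mathbb E_Q[h^2]$.

We first construct a score with small noise and with $B$ independent of $\lambda$. We then show that each additional level squares the noise, up to a constant.

### 3.1. A score at depth $k$

Consider the finite model with $d=k$ and $m\ge k$. All $a_k$ shapes with $k$ edges then occur in $U$.

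**Lemma 3.1.** *If $\lambda\ge1$ and $|\beta|=k$, then $\mathbb E[f_\beta^4]\le2(256k)^{2k}$.*

*Proof.* Expand $N_\beta^2f_\beta^4$ as a sum of products $\chi_{S_1}\cdots\chi_{S_4}$. By Lemma 2.1, a term has nonzero mean only if every edge of the union is covered at least twice. The union then has $r\le2k$ edges.

In such a term, the normalizing constants contribute at most $(2/p)^{2k}$. Each edge of the union contributes a nonempty product of factors $x_e$ and $x_e-p$, whose absolute value is at most $x_e+p$. The mean of the term is thus at most $(2/p)^{2k}(2p)^r$.

There are at most $4^r$ plane trees with $r$ edges, hence at most $(4m)^r$ possible unions. Each union arises from at most $16^r$ quadruples. Since $mp=\lambda\ge1$,
$$N_\beta^2\,\mathbb E[f_\beta^4]\le(2/p)^{2k}\sum_{r\le2k}(128\lambda)^r\le2(256m)^{2k}.$$
Finally, let $c_v$ be the number of children of a vertex $v$ of $\beta$, so that $\sum_vc_v=k$. Then $N_\beta\ge\prod_v\binom m{c_v}\ge(m/k)^k$, which gives the claim. ∎

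**Proposition 3.2.** *Let $B=4(512k)^{2k}$. For every $\lambda\ge1$, there is a $B$-score at depth $k$ with noise at most $2^{-15}$.*

*Proof.* Let $W=\sum_{|\beta|=k}w_\beta$, which tends to $a_ks^k$ as $m\to\infty$. Define
$$g(t,t')=\frac1W\sum_{|\beta|=k}f_\beta(t)f_\beta(t'),$$
with $g=0$ if $t$ or $t'$ does not occur in $U$. By Proposition 2.2,
$$\mathbb E_{P^m}[g]=1,\qquad \mathbb E_{Q^m}[g^2]=\frac{a_k}{W^2}\longrightarrow\frac1{a_ks^{2k}}\le2^{-18}.$$
For large $m$ we have $a_k/W\le2^k$. The Minkowski and Cauchy–Schwarz inequalities, with Lemma 3.1, then give
$$\mathbb E_{P^m}[g^2]\le\Big(\frac{a_k}W\Big)^2\max_{|\beta|=k}\mathbb E[f_\beta^4]\le\frac B2.$$

Let $\bar g$ be $g$ clipped to the interval $[0,B/2]$. Then $\bar g^2\le g^2$ and $\bar g\ge g-g^2/(2B)$, so $\mathbb E_{P^m}[\bar g]\ge3/4$. Since $\bar g$ is bounded uniformly in $m$, (1) shows that for $m$ large enough
$$\mathbb E_P[\bar g]\ge1/2,\qquad \mathbb E_Q[\bar g^2]\le2^{-17}.$$
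Take $h=\bar g/\mathbb E_P[\bar g]$. ∎

### 3.2. Squaring the noise

**Proposition 3.3.** *Let $h$ be a $B$-score at depth $d$ with noise $q\le2^{-15}$, and let $\lambda\ge256B$. Then there is a $2$-score at depth $d+1$ with noise at most $2^{14}q^2$.*

*Proof.* Given two trees in $\mathcal X_{d+1}$, color each child of each root $1$ or $2$ by an independent fair coin. In the correlated model, a common child thus receives two independent colors, one in each tree.

For $\tau\in\mathcal X_d$, count the children of the root of $T$ that have color $1$ and carry the subtree $\tau$. Let $X_\tau$ be this count minus its mean $\frac\lambda2\mu_d(\tau)$. Define $X'_\tau$ from $T'$ in the same way, and set
$$Z_1=\frac4{\lambda s}\sum_{\tau,\tau'}h(\tau,\tau')X_\tau X'_{\tau'}.$$
Define $Z_2$ likewise from color $2$. Let $\phi(T,T')\in[0,1]$ be the probability, over the coins, that $Z_1\ge1/2$ and $Z_2\ge1/2$.

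Sums and expectations may be exchanged below, because $h$ is bounded and $\sum_\tau|X_\tau|$ is at most the root degree plus $\lambda$.

**Step 1: the independent model.** By Poisson splitting, the counts indexed by tree, color and $\tau$ are independent Poisson variables. Hence $Z_1$ and $Z_2$ are independent, and
$$\mathbb E_Q[Z_i^2]=\frac{16}{\lambda^2s^2}\cdot\frac{\lambda^2}4\,q\le16q.$$
Chebyshev's inequality gives
$$\mathbb E_Q[\phi]\le(64q)^2.\tag{3}$$

**Step 2: the correlated model.** The number of common children that have color $1$ in both trees and carry $(\tau,\tau')$ is Poisson with mean $\frac{\lambda s}4P_d(\tau,\tau')$. Let $J_{\tau,\tau'}$ be its centered version. Then
$$X_\tau=D_\tau+\sum_{\tau'}J_{\tau,\tau'},\qquad X'_{\tau'}=D'_{\tau'}+\sum_\tau J_{\tau,\tau'},$$
where all the $D,D',J$ are independent centered Poisson variables. Therefore $\mathbb E[X_\tau X'_{\tau'}]=\frac{\lambda s}4P_d(\tau,\tau')$, and $\mathbb E_P[Z_i]=1$.

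For centered variables, the joint fourth cumulant $\kappa$ satisfies
$$\mathrm{Cov}(Y_1Y_2,Y_3Y_4)=\kappa(Y_1,Y_2,Y_3,Y_4)+\mathbb E[Y_1Y_3]\,\mathbb E[Y_2Y_4]+\mathbb E[Y_1Y_4]\,\mathbb E[Y_2Y_3].$$
Apply this to $(X_\tau,X'_{\tau'},X_\sigma,X'_{\sigma'})$. Only a Poisson summand shared by all four variables contributes to $\kappa$. So $\kappa=\frac{\lambda s}4P_d(\tau,\tau')$ if $(\sigma,\sigma')=(\tau,\tau')$, and $\kappa=0$ otherwise. Summing, we get
$$\mathrm{Var}_P(Z_i)=\frac4{\lambda s}\mathbb E_P[h^2]+\frac{4q}{s^2}+\sum_{\tau,\tau',\sigma,\sigma'}h(\tau,\tau')h(\sigma,\sigma')P_d(\tau,\sigma')P_d(\sigma,\tau').$$

Under the weights $P_d(\tau,\sigma')P_d(\sigma,\tau')$, each of the pairs $(\tau,\tau')$ and $(\sigma,\sigma')$ has law $Q_d$. By Cauchy–Schwarz, the last sum is at most $q$. Since $\mathbb E_P[h^2]\le B$, we obtain $\mathrm{Var}_P(Z_i)\le8B/\lambda+17q$. Chebyshev's inequality and a union bound now give
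$$1-\mathbb E_P[\phi]\le8\,(8B/\lambda+17q)\le1/2.\tag{4}$$

By (4), the function $\phi/\mathbb E_P[\phi]$ is a $2$-score. By (3), its noise is at most $4\,\mathbb E_Q[\phi]\le2^{14}q^2$. ∎

### 3.3. Proof of Theorem 2

With $B$ as in Proposition 3.2, we have $\lambda(s)=256B$ and $B\ge2$. Start from the score given there, and apply Proposition 3.3 repeatedly. The bound on $2^{14}$ times the noise starts at $1/2$ and is squared at each step. For every $d>k$, we obtain a $2$-score $h_d$ with
$$\mathbb E_Q[h_d^2]\le2^{-14}\,2^{-2^{d-k}}=(2^7\theta_d)^{-2}.$$
Splitting according to whether $L_d\le\theta_d$,
$$1=\mathbb E_P[h_d]\le\theta_d\,\mathbb E_Q[h_d]+2P_d(L_d>\theta_d)\le2^{-7}+2P_d(L_d>\theta_d).$$
Hence $P_d(L_d>\theta_d)\ge1/3$. The bound under $Q_d$ is Markov's inequality. Finally, since $y\log y\ge-1$,
$$\mathrm{KL}_d=\mathbb E_Q[L_d\log L_d]\ge\tfrac13\log\theta_d-1\longrightarrow\infty.\qquad∎$$

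## 4. Consequences for partial graph alignment

The statements of this section, the algorithm, and the overall strategy are those of Ganassali, Lelarge and Massoulié [Gan22, Chapter 6], [GLM24]. Two steps are done more directly than in the thesis. We derive the condition $\lambda s>1$ without passing through graphs, and we compare disjoint neighborhoods with $Q_d$ by counting labeled copies. A sublogarithmic depth and a union bound over all pairs of local trees are also used in [CWY26b].

### 4.1. Equivalent conditions for one-sided detection

Suppose the roots of $t$ and $t'$ carry the subtrees $t_1,\dots,t_c$ and $t'_1,\dots,t'_{c'}$. Then
$$L_{d+1}(t,t')=\exp(\lambda s)\sum_{\mathfrak m}(s/\lambda)^{|\mathfrak m|}(1-s)^{c+c'-2|\mathfrak m|}\prod_{(i,j)\in\mathfrak m}L_d(t_i,t'_j),\tag{5}$$
where $\mathfrak m$ runs over the partial matchings between $[c]$ and $[c']$.

To see this, list the children of each root in uniform random order. Under $Q_{d+1}$, the two given lists have probability
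$$\frac{\exp(-2\lambda)}{c!\,c'!}\prod_i\lambda\mu_d(t_i)\prod_j\lambda\mu_d(t'_j).$$
Under $P_{d+1}$, require in addition that the common children be paired by $\mathfrak m$. The prefactor becomes $\exp(-\lambda(2-s))/(c!\,c'!)$. Each matched pair contributes $\lambda sP_d(t_i,t'_j)$, and each unmatched subtree $\tau$ contributes $\lambda(1-s)\mu_d(\tau)$. Dividing and summing over $\mathfrak m$ gives (5).

Let $\tau^\star$ be the tree of common vertices, and let $p_{\rm ext}$ be its extinction probability.

**Theorem 3.** *The following are equivalent.*

1. *A one-sided test exists.*
2. *$\mathrm{KL}_d\to\infty$ and $\lambda s>1$.*
3. *For some $b_d\to\infty$, the events $\{L_d>b_d\}$ form a one-sided test.*
4. *The martingale $(L_d)$ is not uniformly integrable in the independent model.*
5. *$\lambda s>1$, and in the correlated model $\liminf_d(\lambda s)^{-d}\log L_d>0$ with probability at least $1-p_{\rm ext}$.*

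*Proof.* For $5\Rightarrow3$, take $b_d=d$ and use Markov's inequality and Fatou's lemma. The implication $3\Rightarrow1$ is immediate. The implication $1\Rightarrow4$ follows from $P_d(A_d)=\mathbb E_Q[L_d\mathbf 1_{A_d}]$.

**Proof of $4\Rightarrow2$.** By Jensen's inequality, $\mathrm{KL}_d=\mathbb E_Q[L_d\log L_d]$ is nondecreasing. If it is bounded, then $(L_d)$ is uniformly integrable.

If $\lambda s\le1$, then $\tau^\star$ is almost surely finite. Let $\pi_\tau$ be the probability that $\tau^\star=\tau$. Given this event, the two trees cut at depth $d$ are independent, each with a law bounded by $\mu_d/\pi_\tau$. Since $Q_d(L_d>b)\le1/b$,
$$\mathbb E_Q[L_d\mathbf 1_{L_d>b}]=P_d(L_d>b)\le\sum_\tau\min\Big(\pi_\tau,\frac1{b\pi_\tau}\Big).$$
The right side does not depend on $d$ and tends to $0$ as $b\to\infty$. So $(L_d)$ is again uniformly integrable.

**Proof of $2\Rightarrow5$.** Put $r=\lambda s$. Let $u\in\tau^\star$ have $c_u$ common children and $n_u$ private children in total, and let $T_u,T'_u$ be its descendant trees. Set
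$$\xi_u=\lambda s+c_u\log(s/\lambda)+n_u\log(1-s),\qquad \eta_u=\min\big(\log L_j(T_u,T'_u),K\big),$$
with $0\log0=0$. Both are square integrable; for $\eta_u$, use $\mathbb E_P[1/L_j]\le1$. Since $\mathrm{KL}_j\to\infty$, we can fix $j$ and $K$ so that $\delta:=\mathbb E\xi/(r-1)+\mathbb E\eta>0$.

Iterate (5), keeping only the true matching. This gives
$$\log L_{d+j}\ge\sum_{u\in\tau^\star,\ \mathrm{depth}(u)<d}\xi_u+\sum_{u\in\tau^\star,\ \mathrm{depth}(u)=d}\eta_u.$$
Let $Y_d$ be the size of generation $d$ of $\tau^\star$. By the Kesten–Stigum theorem [AN72], $r^{-d}Y_d$ converges almost surely to a limit $Y$ that is positive on survival.

Given $Y_d$, the pairs $(\xi_u,\eta_u)$ in that generation are i.i.d. Their centered sums have variance $O(r^d)$, so they are almost surely $o(r^d)$ by Chebyshev and Borel–Cantelli. Therefore $\liminf r^{-d}\log L_{d+j}\ge\delta Y$, which proves 5. ∎

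### 4.2. Polynomial-time alignment

Let $G,G'$ be random graphs on $[n]$. Independently for each pair of vertices, each graph contains the edge with probability $\lambda/n$, and both contain it with probability $\lambda s/n$. We observe $G$ and a uniformly relabeled copy of $G'$. The algorithm ignores labels, so we analyze it with the identity relabeling.

For $u\ne v$, let $T_{v\setminus u}$ be the ball of radius $d$ around $v$ in $G-u$. Define $T'_{v'\setminus u'}$ in $G'$ in the same way. The algorithm MPAlign lists the pair $(u,u')$ when two conditions hold:

- the balls of radius $d+1$ around $u$ in $G$ and around $u'$ in $G'$ are trees;
- there are distinct neighbors $v_1,v_2,v_3$ of $u$ and distinct neighbors $v'_1,v'_2,v'_3$ of $u'$ such that $L_d(T_{v_i\setminus u},T'_{v'_i\setminus u'})>\theta$ for each $i$.

It then discards every listed pair that shares its first or its second coordinate with another listed pair.

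**Theorem 4.** *Assume the conditions of Theorem 3, as is the case for $s>\sqrt\alpha$ and $\lambda\ge\lambda(s)$. Take $\theta=n^5$, and let $d$ be the least integer with $(\lambda s)^d\ge\log^2n$. With high probability, MPAlign runs in polynomial time and returns $\Omega(n)$ correct pairs and $o(n)$ wrong pairs.*

*Proof.* Let $\Delta=\lceil2\log n/\log\log n\rceil$. Since $n(2\lambda)^\Delta/\Delta!\to0$, all degrees in $G\cup G'$ are at most $\Delta$ with high probability. As $d=O(\log\log n)$, all balls of radius $3d+3$ then have at most $V:=\Delta^{3d+4}=n^{o(1)}$ vertices. Each sum (5) has at most $(\Delta+1)^\Delta=n^{2+o(1)}$ terms, and each pair of trees requires at most $V^2$ such sums. The running time is therefore polynomial.

**Step 1: correct pairs.** Explore breadth first the balls of radius $3d+3$ around two fixed vertices of $G\cup G'$. At each step, the numbers of new neighbors in $G$ only, in $G'$ only, and in both are within $O(V/n)$ of independent Poisson variables in total variation. An edge to a previously discovered vertex has probability $O(V/n)$.

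There are at most $2V$ steps. With probability $1-o(1)$, the two balls are thus disjoint trees, and their root clusters in $G$ and $G'$ can be coupled with two independent copies of the correlated model.

By condition 5, $\liminf P_d(L_d>n^5)\ge1-p_{\rm ext}$. So $(u,u)$ is listed with probability at least
$$\mathbb P(\mathrm{Poi}(\lambda s)\ge3)\,(1-p_{\rm ext})^3-o(1).$$
For distinct vertices, these events have covariance $o(1)$. By Chebyshev's inequality, $\Omega(n)$ correct pairs are listed with high probability.

Call a vertex *regular* if its ball of radius $3d+3$ in $G\cup G'$ is a tree. By Markov's inequality, all but $o(n)$ vertices are regular with high probability.

**Step 2: disjoint trees fail the test.** Let $\iota(t)$ be the number of vertices of $t$ at depth less than $d$. Induction on $d$ gives
$$\mu_d(t)=\lambda^{|t|}\exp(-\lambda\,\iota(t))/|\mathrm{Aut}(t)|.$$
Fix $u,v,u',v'$, and fix shapes $t,t'$ with at most $V$ vertices each. There are at most $n^{|t|}/|\mathrm{Aut}(t)|$ labeled copies of $t$ rooted at $v$, and similarly for $t'$.

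For two vertex-disjoint copies to equal $T_{v\setminus u}$ and $T'_{v'\setminus u'}$, their edges must be present in the respective graphs. Their vertices of depth less than $d$ must also have no neighbor, in the respective graph, outside the two copies and $\{u,u'\}$. These requirements concern distinct pairs of vertices, so they are independent. Their joint probability is at most
$$(\lambda/n)^{|t|+|t'|}(1-\lambda/n)^{(\iota(t)+\iota(t'))(n-2V-2)}.$$
Hence the two balls are disjoint trees of shapes $t,t'$ with probability at most $\exp(O(V^2/n))\,Q_d(t,t')$.

We have $Q_d(L_d>n^5)\le n^{-5}$, and there are at most $n^4$ choices of $u,v,u',v'$. With high probability, no disjoint pair of trees passes the test.

**Step 3: wrong pairs.** Suppose that $u$ is regular and that $(u,u')$ is listed, with $u'\ne u$. If their distance in $G\cup G'$ exceeds $2d+2$, then all three tested pairs of trees are disjoint.

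Otherwise all six trees lie in the ball of radius $3d+3$ around $u$, which is a tree. The path from $u$ to $u'$ contains one neighbor of $u$ and one neighbor of $u'$. For some $i$, therefore, neither $v_i$ nor $v'_i$ lies on this path. The corresponding trees hang from its opposite ends and are disjoint.

Both cases contradict Step 2, and the same argument applies if $u'$ is regular. So no wrong listed pair involves a regular vertex. The final discarding step therefore removes only $o(n)$ correct pairs and leaves only $o(n)$ wrong ones. ∎
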